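\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\mc}{\mathrm{mc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Exact orders of monochromatic components\\ in complete hypergraphs}
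\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mc_r(K_n^k)$ be the largest order of a monochromatic component that is guaranteed in every $r$-coloring of the complete $k$-uniform hypergraph. For $k\geq 4$ its asymptotic value has been known only when $r\leq k+1$ (Gy\'arf\'as, 1977) and when $r=1+q+\dots+q^{k-1}$ for a prime power $q$, in which case it is $n/q$ (F\"uredi and Gy\'arf\'as, 1991). We prove that each of these isolated values of $r$ begins a long interval on which the answer does not change: for an absolute constant $C$, a component of order at least $n/q$ is still unavoidable with $q^{k-C}$ additional colors. For instance, the answer is $n/2$ whenever $2^k-1\leq r\leq (1+c)(2^k-1)$ and $2^k$ divides $n$, where $c>0$ is absolute. The length of the interval is best possible apart from the value of $C$. We also determine the answer for all $r\leq 3(k+1)/2$.

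The proofs take place in the dual setting of $k$-wise intersecting $r$-partite hypergraphs. We show that almost all triples of vertices of a nearly extremal hypergraph span projective planes, and from these planes we build a fractional cover of weight exactly $q$.
\end{abstract}

\section{Introduction}

A component of a hypergraph is a component of its 2-shadow. For $n\geq k$, we write $\mc_r(K_n^k)$ for the minimum, over all $r$-colorings of the edges of the complete $k$-uniform hypergraph $K_n^k$, of the number of vertices in a largest monochromatic component. The problem of determining this function goes back to Gy\'arf\'as.

\begin{theorem}[Gy\'arf\'as \cite{Gy}]\label{thm:Gy}
If $n\geq k\geq 3$, then $\mc_k(K_n^k)=n$ and $\mc_{k+1}(K_n^k)=\lceil\frac{kn}{k+1}\rceil$.
\end{theorem}

With many colors, the best known colorings come from finite geometry. Set
\[\theta_j(q)=1+q+\dots+q^{j-1},\]
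so that $\theta_k(q)$ is the number of parallel classes of hyperplanes in $\mathbb{F}_q^k$.

\begin{theorem}[F\"uredi and Gy\'arf\'as \cite{FG}]\label{thm:FG}
Let $k,q\geq 2$ be integers. If $r\leq\theta_k(q)$, then $\mc_r(K_n^k)\geq n/q$. Equality holds if $q$ is a prime power, $r=\theta_k(q)$, and $q^k$ divides $n$.
\end{theorem}

Gy\'arf\'as and Haxell \cite{GH} settled two more cases with the sharp bounds $\mc_5(K_n^3)\geq 5n/7$ and $\mc_6(K_n^3)\geq 2n/3$. To our knowledge, no other value of $\lim_{n}\mc_r(K_n^k)/n$ with $k\geq 3$ has been determined; see the accounts in \cite{BD2} and \cite{BDDE}. In general $\mc_r(K_n^k)\geq r^{-1/(k-1)}n$, which is correct up to a factor tending to 1 as $r\to\infty$, and Lichev and Luo \cite{LL} extended these estimates to tight components. Bal and DeBiasio \cite{BD} showed that Theorem \ref{thm:Gy} persists, with a small error, in hypergraphs with no large $k$-partite hole. They posed the corresponding problem for all $r$ and $k$, and pointed out that its main term $\mc_r(K_n^k)$ is itself unknown in most cases.

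In this paper we determine $\mc_r(K_n^k)$ in two new ranges, one extending each of the theorems above.

\subsection{Many colors}

Theorem \ref{thm:FG} gives one exact value for each prime power $q$. If a single color is added, its bound falls to $n/(q+1)$, and the bound $r^{-1/(k-1)}n$ is also smaller than $n/q$. Our main result says that exponentially many colors can be added without reducing the largest component by even one vertex.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $q\geq 2$ and $n\geq k\geq C$ be integers, and let $r\leq\theta_k(q)+q^{k-C}$.
\begin{enumerate}
\item We have $\mc_r(K_n^k)\geq n/q$.
\item If $q$ is a prime power, $r\geq\theta_k(q)$, and $q^k$ divides $n$, then $\mc_r(K_n^k)=n/q$.
\item If $q$ is not a prime power, or if $r<\theta_k(q)$, then $\mc_r(K_n^k)>n/q$.
\end{enumerate}
\end{theorem}

The constant $C$ is effective, but it is large and we do not compute it. The next statement shows that for fixed $q$ the length of the interval in Theorem \ref{thm:main}(ii) has the right order of magnitude, and that $C$ cannot be smaller than 2.

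\begin{proposition}\label{prop:end}
For each $k\geq 3$ there is a constant $c_k$ such that if $q$ is a prime power and
\[r\geq\theta_k(q)+\min\{q^k,\ c_kq^{k-2}\log q\},\]
then $\mc_r(K_n^k)<n/q$ for infinitely many multiples $n$ of $q^k$.
\end{proposition}

\subsection{Few colors}

Our second result takes Theorem \ref{thm:Gy} from $k+1$ colors to $3(k+1)/2$ colors.

\begin{theorem}\label{thm:few}
If $n\geq k\geq 4$ and $k+1\leq r\leq 3(k+1)/2$, then
\[\mc_r(K_n^k)\geq\left(1-\frac{2}{3k+3-r}\right)n,\]
with equality whenever $3k+3-r$ divides $n$.
\end{theorem}

For $k=3$ the same formula gives the two values found by Gy\'arf\'as and Haxell. For $k=4$ and $r=6$, one of the small open cases listed in \cite{BD2}, it gives $7n/9$.

\subsection{Corollaries}

Taking $q=2$, and using Theorem \ref{thm:FG} when $k<C$, we get the following with $c=2^{-C}$.

\begin{corollary}\label{cor:half}
There exists $c>0$ such that $\mc_r(K_n^k)=n/2$ whenever $k\geq 2$, $2^k$ divides $n$, and $2^k-1\leq r\leq(1+c)(2^k-1)$.
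\end{corollary}

For fixed $k$, Theorem \ref{thm:FG} determines $\lim_n\mc_r(K_n^k)/n$ for fewer than $R^{1/(k-1)}$ values of $r\leq R$. Summing $q^{k-C}$ over the primes $q\leq\frac12R^{1/(k-1)}$ gives a much larger count.

\begin{corollary}
For fixed $k\geq C$ and large $R$, Theorem \ref{thm:main} determines $\lim_n\mc_r(K_n^k)/n$ for at least $R^{1-C/k}$ values of $r\leq R$.
\end{corollary}

\subsection{Outline of paper}

Section \ref{sec:duality} passes to the dual hypergraph and fixes notation. Section \ref{sec:examples} contains the colorings needed for Theorem \ref{thm:main}(ii), Proposition \ref{prop:end}, and the equality in Theorem \ref{thm:few}. All of the lower bounds are proved in Section \ref{sec:main}, and Section \ref{sec:conclusion} lists some open problems.

\section{Duality}\label{sec:duality}

\subsection{Monochromatic components and intersecting hypergraphs}

A multi-hypergraph is \emph{$k$-wise intersecting} if any $k$ of its edges, not necessarily distinct, have a common vertex. In an \emph{$r$-partite} multi-hypergraph, every edge has exactly one vertex in each of $r$ parts. The following translation is standard (see \cite{Gy,FG,BD}).

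\begin{observation}[Duality]\label{obs:dual}
For $n\geq k$, the number $\mc_r(K_n^k)$ is the minimum of $\Delta(H)$ over all $k$-wise intersecting $r$-partite multi-hypergraphs $H$ with $n$ edges.
\end{observation}

\begin{proof}
Given a coloring, let the $i$th part of $H$ consist of the components of color $i$, including the trivial ones. Each vertex of $K_n^k$ gives an edge of $H$, made of the $r$ components containing it. Then $H$ is $k$-wise intersecting, and its degrees are the orders of the components.

Given $H$, color each $k$-subset of $E(H)$ with the index of a part in which its members share a vertex. All members of a component of color $i$ then contain the same vertex of the $i$th part, so there are at most $\Delta(H)$ of them.
\end{proof}

\subsection{Covers}

Throughout, a random edge $e$ of $H$ is chosen uniformly, counting multiplicity. For $U\subseteq V(H)$ let $\mu(U)=\PP(U\subseteq e)$, and abbreviate $\mu(\{x\})$ and $\mu(\{x,y\})$ to $\mu(x)$ and $\mu(xy)$. The values $\mu(x)$ sum to 1 over each part. We write $\theta_j$ for $\theta_j(q)$ when $q$ is clear, and we often use
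\[\theta_{j+1}=q\theta_j+1=\theta_j+q^j.\]

Call $F\subseteq V(H)$ a \emph{$j$-cover} if $F\cap e_1\cap\dots\cap e_j\neq\emptyset$ for all edges $e_1,\dots,e_j$. So a $0$-cover is a nonempty set and a $1$-cover is a vertex cover. The intersection of a $j$-cover with an edge is a $(j-1)$-cover. The next observation is a form of the Sch\"onheim bound \cite{S}. The same recursion links projective spaces to intersecting hypergraphs in the work of Frankl and F\"uredi \cite{FF}.

\begin{observation}\label{obs:sch}
Let $q\geq 2$ be an integer and suppose $\mu(x)\leq 1/q$ for all $x\in V(H)$. Then every $j$-cover which is contained in an edge has at least $\theta_{j+1}$ vertices. In particular, if $H$ is $k$-wise intersecting and $r$-partite, then $r\geq\theta_k$ and any two edges share at least $\theta_{k-1}$ vertices.
\end{observation}

\begin{proof}
The case $j=0$ is trivial. Let $j\geq 1$ and let $F$ be a $j$-cover contained in an edge $e_0$. By induction $|F\cap e|\geq\theta_j$ for every edge $e$, so $|F|/q\geq\E|F\cap e|\geq\theta_j$. Hence $|F\cap e_0|=|F|>\theta_j$, which makes the last inequality strict. Thus $|F|\geq q\theta_j+1$.
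\end{proof}

\section{Examples}\label{sec:examples}

Each example is a blow-up. Suppose that a finite weighted set of points carries $r$ families, each consisting of pairwise disjoint \emph{blocks}. Suppose also that any $k$ points lie in a common block, and that no block has more than a fraction $p$ of the total weight. If $n$ vertices can be distributed among the points in proportion to their weights, then $\mc_r(K_n^k)\leq pn$: color each edge by a family with a block containing it.

The first example, from \cite{FG}, gives the upper bound in Theorem \ref{thm:main}(ii).

\begin{example}
If $q$ is a prime power, $r\geq\theta_k$, and $q^k$ divides $n$, then $\mc_r(K_n^k)\leq n/q$.
\end{example}

\begin{proof}
Give the points of $\mathbb{F}_q^k$ equal weight and use the parallel classes of hyperplanes.
\end{proof}

The next two examples prove Proposition \ref{prop:end}. (For the finitely many $q$ not covered by the second one, increase $c_k$ and use the first.)

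\begin{example}\label{ex:proj}
If $q$ is a prime power, $r\geq\theta_{k+1}=\theta_k+q^k$, and $\theta_{k+1}$ divides $n$, then $\mc_r(K_n^k)\leq\theta_kn/\theta_{k+1}<n/q$.
\end{example}

\begin{proof}
Give the points of $\mathrm{PG}(k,q)$ equal weight and let each hyperplane form a family by itself.
\end{proof}

\begin{example}
Let $k\geq 3$ and let $q$ be a prime power which is large in terms of $k$. There exist $r=\theta_k+O_k(q^{k-2}\log q)$ and $n_0$ such that $\mc_r(K_n^k)<n/q$ for all multiples $n$ of $n_0$.
\end{example}

\begin{proof}
Let $\cR$ consist of one hyperplane from each parallel class of $\mathbb{F}_q^k$. Choosing these at random and applying Chernoff's bound, we may assume that no point lies in more than $2\theta_k/q$ members of $\cR$. Give the point $z$ the weight
\[1+\eps\sum_{P\in\cR}\left(\one_{z\in P}-\frac1q\right),\]
where $\eps>0$ is a small rational. The total weight is $q^k$, and every hyperplane outside $\cR$ has weight $q^{k-1}-\eps q^{k-2}$. If $\eps$ is small enough, then all weights are positive and every proper subset of a hyperplane has weight less than $q^{k-1}$. The hyperplanes outside $\cR$ form $\theta_k$ families. It remains to cover the $k$-tuples which lie in a member of $\cR$.

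To make a new family, select each member of $\cR$ independently with probability $\rho=q/(4k\theta_k)$. If fewer than two are selected, the family is empty. Otherwise, each selected $P$ contributes the block consisting of its points which lie in no other selected hyperplane. These blocks are disjoint. They are proper subsets of hyperplanes, because any two members of $\cR$ meet.

Let $T$ be a $k$-tuple in $P\in\cR$. At most $2k\theta_k/q$ other members of $\cR$ meet $T$, and with probability at least $1/2$ none of them is selected. As $q$ is large, with probability at least $1/2$ some member of $\cR$ disjoint from $T$ is selected. So the new family covers $T$ with probability at least $\rho/4$. There are at most $q^{k^2}$ tuples, so $O(k^2\rho^{-1}\log q)=O_k(q^{k-2}\log q)$ independent families cover all of them with positive probability.
\end{proof}

The last example gives the equality in Theorem \ref{thm:few}.

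\begin{example}
If $k+1\leq r\leq 3(k+1)/2$ and $3k+3-r$ divides $n$, then $\mc_r(K_n^k)\leq(1-\frac{2}{3k+3-r})n$.
\end{example}

\begin{proof}
Take $a=r-k-1$ disjoint triples of points of weight 1, and $b=3k+3-2r$ further points of weight 2. The total weight is $3k+3-r$. Consider the $3a$ pairs inside the triples and the $b$ further points as singletons. These are $3a+b=r$ sets of weight 2, and it takes $2a+b=k+1$ points to meet them all. Let each of their complements form a family by itself.
\end{proof}

\section{Main results in the dual language}\label{sec:main}

By Observation \ref{obs:dual} and the examples, it remains to prove the following two statements.

\begin{theorem}[Dual of Theorem \ref{thm:main}(i) and (iii)]\label{dual:main}
There is an absolute constant $C$ with the following property. Let $q\geq 2$ and $k\geq C$ be integers, let $r\leq\theta_k+q^{k-C}$, and let $H$ be a $k$-wise intersecting $r$-partite multi-hypergraph with $n$ edges and $\Delta(H)\leq n/q$. Then $r\geq\theta_k$, the integer $q$ is a prime power, and $\Delta(H)=n/q$.
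\end{theorem}

\begin{theorem}[Dual of Theorem \ref{thm:few}]\label{dual:few}
Let $k\geq 3$ and $r<2k$. If $H$ is a $k$-wise intersecting $r$-partite multi-hypergraph with $n$ edges, then $\Delta(H)\geq(1-\frac{2}{3k+3-r})n$.
\end{theorem}

Note that $3(k+1)/2<2k$ when $k\geq 4$.

The proof of Theorem \ref{dual:main} has three steps. In Section \ref{sec:lemmas} we show that the intersection of $k-h$ random edges, for a large constant $h$, is usually a projective space whose lines are vertex covers of $H$. In Section \ref{sec:global} we show that these small spaces are nearly consistent with one another, with errors that do not grow with $k$. These two steps describe typical edges. An exact bound needs control of \emph{every} edge, and we obtain it in Section \ref{sec:exact}.

\subsection{General lemmas}\label{sec:lemmas}

Until the end of Section \ref{sec:exact}, $H$ satisfies the hypotheses of Theorem \ref{dual:main}. Observation \ref{obs:sch} already gives $r\geq\theta_k$. We first choose a large absolute constant $h$, and then choose $C$ large in terms of $h$. Put
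\[\delta=q^{-C}\qquad\text{and}\qquad\gamma=\delta^{1/3}.\]
A quantity is \emph{negligible} if its absolute value is at most $q^{K}\gamma$ for some $K$ depending only on $h$, and $a\approx b$ means that $a-b$ is negligible. Since $q\geq 2$ and $C$ is large, each negligible quantity below is smaller than $q^{-10h}$. Constants implied by $O(\cdot)$ are absolute and do not depend on $h$.

Let $e_1,e_2,\dots$ be independent random edges, and for $0\leq i\leq 2h$ let
\[F_i=e_1\cap\dots\cap e_{k-i}.\]
Then $F_i$ is an $i$-cover, so $|F_i|\geq\theta_{i+1}$. Also $\PP(U\subseteq F_i)=\mu(U)^{k-i}$ for every $U$, and so
\begin{equation}\label{eq:mean}
\E|F_i|=\sum_x\mu(x)^{k-i}\leq rq^{i+1-k}\leq\frac{q^{i+1}}{q-1}+\delta q^{i+1}\leq\theta_{i+1}+2.
\end{equation}

Call a set $F\subseteq V(H)$ \emph{balanced} if $\mu(x)\geq q^{-1}-\gamma$ for all $x\in F$, and $\mu(xy)\geq q^{-2}-\gamma$ for all distinct $x,y\in F$. Subsets of balanced sets are balanced.

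\begin{lemma}\label{lem:balanced}
The probability that $F_{2h}$ is not balanced is negligible.
\end{lemma}

\begin{proof}
Let $Z=|e_1\cap e_2|$. We have $\theta_{k-1}\leq Z\leq r\leq 2q^k$ and $\E Z=\sum_x\mu(x)^2\leq r/q$. Moreover,
\[\frac rq-\theta_{k-1}=\frac{r-\theta_k+1}{q}\leq\delta q^k.\]
It follows that
\[\sum_x\mu(x)\left(\frac1q-\mu(x)\right)\leq\delta q^k\qquad\text{and}\qquad\operatorname{Var}Z\leq\E(Z-\theta_{k-1})^2\leq 2\delta q^{2k}.\]
Call $x$ \emph{light} if $\mu(x)<1/q-\gamma/2$. By the first inequality, the values $\mu(x)$ of the light vertices sum to at most $2\delta q^k/\gamma$. So the expected number of light vertices in $F_{2h}$ is at most $2\delta q^{2h+1}/\gamma$, which is negligible.

View $\mu$ as a vector indexed by $V(H)$, and let $f_j=\one_{e_j}-\mu$. Then
\[Z=\langle\mu,\mu\rangle+\langle f_1,\mu\rangle+\langle f_2,\mu\rangle+\langle f_1,f_2\rangle.\]
The last three terms have mean zero and are pairwise uncorrelated. Hence
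\[\sum_{x,y}\bigl(\mu(xy)-\mu(x)\mu(y)\bigr)^2=\E\langle f_1,f_2\rangle^2\leq\operatorname{Var}Z\leq 2\delta q^{2k}.\]
If $x$ and $y$ are not light and $\mu(xy)<q^{-2}-\gamma$, then $\mu(x)\mu(y)-\mu(xy)>\gamma/2$. So there are at most $8\delta q^{2k}/\gamma^2$ such pairs. Each lies in $F_{2h}$ with probability at most $q^{-2(k-2h)}$, so the expected number of them in $F_{2h}$ is at most $8q^{4h}\gamma$.
\end{proof}

In a balanced cover of nearly minimum size, most edges take either nearly as few vertices as possible or nearly all of them. The next lemma makes this precise.

\begin{lemma}\label{lem:quad}
Let $i\geq 1$ and let $F$ be a balanced $i$-cover contained in an edge. Write $|F|=b=\theta_{i+1}+a$, and let $s=|F\cap e|$ for a random edge $e$. Then $\theta_i\leq s\leq b$ and
\[\E\bigl[(s-\theta_i)(b-s)\bigr]\leq\frac{(q-1)ab}{q^2}+\gamma b^2.\]
\end{lemma}

\begin{proof}
The bounds on $s$ follow from Observation \ref{obs:sch}. We have
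\[(s-\theta_i)(b-s)=(b+\theta_i-1)s-\theta_ib-s(s-1),\]
where $\E s\leq b/q$ and $\E[s(s-1)]\geq b(b-1)/q^2-\gamma b^2$. So the expectation is at most $\frac{(q-1)b}{q^2}(b-1-q\theta_i)+\gamma b^2$, and $b-1-q\theta_i=a$.
\end{proof}

An \emph{$i$-flat} is a balanced $i$-cover which is contained in an edge and has exactly $\theta_{i+1}$ vertices. A \emph{line} is a 1-flat and a \emph{plane} is a 2-flat. In particular, a line has $q+1$ vertices and meets every edge of $H$.

\begin{lemma}\label{lem:typical}
With probability $1-O(q^{-h/2})$, the set $F_h$ is an $h$-flat.
\end{lemma}

\begin{proof}
Let $a_i=|F_i|-\theta_{i+1}$. This is a nonnegative integer, and $\E a_i\leq 2$ by \eqref{eq:mean}. For $h\leq i\leq 2h$, let $\Omega_i$ be the event that $F_{2h}$ is balanced and $a_j\leq q^j/10$ for all $i\leq j\leq 2h$. By Lemma \ref{lem:balanced} and Markov's inequality, $\PP(\Omega_h)=1-O(q^{-h})$.

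Let $h<i\leq 2h$, condition on edges $e_1,\dots,e_{k-i}$ for which $\Omega_i$ holds, and apply Lemma \ref{lem:quad} to $F_i$ and the next edge. Here $s-\theta_i=a_{i-1}$ and $(q-1)b\leq q(q^i+a_i)$. On $\Omega_{i-1}$ we also have
\[b-s=q^i+a_i-a_{i-1}\geq 0.95(q^i+a_i).\]
Dividing by $0.95(q^i+a_i)$ and averaging, we find that up to a negligible error,
\[\E[a_{i-1}\one_{\Omega_{i-1}}]\leq\frac{1}{0.95q}\,\E[a_i\one_{\Omega_i}]\leq q^{-1/2}\,\E[a_i\one_{\Omega_i}].\]
After $h$ steps we get $\E[a_h\one_{\Omega_h}]=O(q^{-h/2})$. So with probability $1-O(q^{-h/2})$, the set $F_h$ is balanced and $a_h=0$.
\end{proof}

We use the Veblen--Young theorem \cite{VY} in the following form. Suppose that in a finite system of points and lines, every line has $q+1\geq 3$ points and any two points lie on exactly one line. Suppose that any three non-collinear points lie in a subset which, with the lines it contains, is a projective plane. If there are more than $q^2+q+1$ points, then $q$ is a prime power and the system is $\mathrm{PG}(d,q)$ for some $d\geq 3$.

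\begin{lemma}\label{lem:flat}
Let $F$ be an $i$-flat with $2\leq i\leq h$. Any two vertices of $F$ lie on exactly one line contained in $F$. With these lines, $F$ is a projective plane of order $q$ if $i=2$. If $i\geq 3$, then $q$ is a prime power and $F$ is isomorphic to $\mathrm{PG}(i,q)$.
\end{lemma}

\begin{proof}
Let $G$ be any $d$-flat with $1\leq d\leq h$. By Lemma \ref{lem:quad} with $a=0$, outside an event of negligible probability the set $G\cap e$ is either $G$ or a $(d-1)$-flat. Hence $\E|G\cap e|\approx\theta_d+q^d\mu(G)$. As $G$ is balanced, we also have $\E|G\cap e|\approx\theta_{d+1}/q=\theta_d+1/q$. So $\mu(G)\approx q^{-d-1}$.

For $U\subseteq F$ with $|U|\geq 2$, let $d(U)$ be the least $d$ for which there is a $d$-flat $G$ with $U\subseteq G\subseteq F$. If $U\subseteq e$, then $G\cap e$ is not a $(d-1)$-flat. So $\mu(U)\approx\mu(G)$, that is,
\begin{equation}\label{eq:dim}
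\mu(U)\approx q^{-d(U)-1}.
\end{equation}

Let $x,y\in F$ be distinct. Since $\mu(xy)\geq q^{-2}-\gamma$, equation \eqref{eq:dim} forces $d(\{x,y\})=1$. So $x$ and $y$ lie on a line in $F$, and $\mu(xy)\approx q^{-2}$. If $L$ and $L'$ are two such lines, then $\mu(L)\approx\mu(xy)\approx\mu(L')$, and therefore $\mu(L\cup L')\approx q^{-2}$. Thus $d(L\cup L')=1$ and $L=L'$. When $i=2$ we now have $q^2+q+1$ points, any two on a unique line of size $q+1$, and this is a projective plane.

Now let $i\geq 3$ and let $L\subseteq F$ be a line. By the first paragraph,
\begin{align*}
\sum_{z\in F\setminus L}\mu(L\cup\{z\})&=\E\bigl[(|F\cap e|-\theta_2)\one_{L\subseteq e}\bigr]\\
&\approx q^{-2}(\theta_i-\theta_2)+q^{-i-1}q^i=q^{-3}|F\setminus L|.
\end{align*}
Every set $L\cup\{z\}$ in this sum has $d(L\cup\{z\})\geq 2$, so by \eqref{eq:dim} they all have $d(L\cup\{z\})=2$. Hence any three non-collinear vertices of $F$ lie in a plane inside $F$. The Veblen--Young theorem applies, and $|F|=\theta_{i+1}$ determines the dimension.
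\end{proof}

Lemmas \ref{lem:typical} and \ref{lem:flat} show that $q$ is a prime power.

\subsection{A consistent system of lines and planes}\label{sec:global}

Let $W=\{x\in V(H):\mu(x)>\frac{1}{q+1}\}$. Every flat is contained in $W$. Each part of $H$ has at most $q$ vertices in $W$, so $|W|\leq qr$. A \emph{triangle} of a flat is an ordered triple of its vertices which is not contained in one of its lines.

\begin{proposition}\label{prop:global}
There are a family $\cL$ of lines and a family $\cP$ of planes such that
\begin{enumerate}
\item two members of $\cL$ have at most one vertex in common,
\item every line contained in a member of $\cP$ belongs to $\cL$, and
\item at least $(1-q^{-20})(qr)^3$ ordered triples are triangles of members of $\cP$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=k-h$, $b=\theta_{h+1}$, and $\eps=q^{-h/4}$. Let $\cE$ be the event that $F_h=e_1\cap\dots\cap e_m$ is an $h$-flat. By Lemma \ref{lem:typical} and \eqref{eq:mean},
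\begin{equation}\label{eq:W}
\PP(\cE)=1-O(\eps^2)\qquad\text{and}\qquad q^{-m}|W|\leq q^{-m}qr\leq b+2.
\end{equation}
When $\cE$ holds, let $\Lambda$ be a uniformly random line of $F_h$.

An edge $e$ \emph{splits} a line $L$ if $1<|L\cap e|<q+1$. Define $D(L)$ by letting $(1-D(L))/q^2$ be the average of $\mu(xy)$ over the pairs of distinct vertices of $L$. For $s=|L\cap e|$ we have $1\leq s\leq q+1$ and $\E(s-1)\leq 1/q$, so
\[\E\bigl[(s-1)(q+1-s)\bigr]=(q+1)\E(s-1)-\E[s(s-1)]\leq\frac{q+1}{q}D(L).\]
Thus $D(L)\geq 0$, which gives $\mu(L)\leq q^{-2}$, and
\begin{equation}\label{eq:split}
\PP(e\text{ splits }L)\leq 2D(L).
\end{equation}
Call $L$ \emph{sharp} if $D(L)\leq\eps/m$. The factor $1/m$ is what makes the argument uniform in $k$.

\begin{claim}\label{clm:sharp}
The probability that $\cE$ holds and $\Lambda$ is not sharp is $O(\eps)$.
\end{claim}

\begin{proofclaim}
A pair $x,y$ lies in $F_h$ with probability $\mu(xy)^m$. Summing over ordered pairs in $W$ with $\mu(xy)>0$ and using \eqref{eq:W}, we get
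\[\E\Bigl[\one_{\cE}\sum_{x,y\in F_h,\ x\neq y}\bigl(q^2\mu(xy)\bigr)^{-m}\Bigr]\leq q^{-2m}|W|^2\leq(1+O(\eps^2))\,b(b-1).\]
On $\cE$, the lines of $F_h$ partition its pairs. By convexity, the average of $(q^2\mu(xy))^{-m}$ over the pairs of a line $L$ is at least $(1-D(L))^{-m}\geq 1+mD(L)$. Hence
\[\PP(\cE)+\E[\one_{\cE}\,mD(\Lambda)]\leq 1+O(\eps^2).\]
So $\E[\one_{\cE}\,mD(\Lambda)]=O(\eps^2)$, and Markov's inequality finishes the proof.
\end{proofclaim}

A pair of distinct vertices is \emph{ambiguous} if it lies on two sharp lines. Let $\cL$ be the family of sharp lines with no ambiguous pair, and let $\cP$ be the family of planes all of whose lines are in $\cL$. Then (i) and (ii) hold.

\begin{claim}\label{clm:amb}
The probability that $\cE$ holds and $\Lambda\notin\cL$ is $O(q^4\eps)$.
\end{claim}

\begin{proofclaim}
Let $x,y$ lie on distinct sharp lines $L$ and $L'$. By \eqref{eq:split} we have $\mu(xy)\leq q^{-2}+2\eps/m$, so $\mu(xy)^{m-1}\leq 2q^{-2(m-1)}$. Suppose that $\cE$ holds and $x,y\in F_h$. By Lemma \ref{lem:flat}, the set $F_h$ does not contain both $L$ and $L'$. So one of $e_1,\dots,e_m$ splits $L$ or $L'$, while the others contain $x$ and $y$. This has probability at most
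\[m\cdot\frac{4\eps}{m}\cdot 2q^{-2(m-1)}=8q^2\eps\,q^{-2m}.\]
There are at most $|W|^2$ ambiguous pairs. By \eqref{eq:W}, the expected number of them in $F_h$, counted only on $\cE$, is $O(q^2\eps b^2)$. An $h$-flat has $b(b-1)/(q^2+q)$ lines, so the probability that $\cE$ holds and $\Lambda$ contains an ambiguous pair is $O(q^4\eps)$. Now use Claim \ref{clm:sharp}.
\end{proofclaim}

On $\cE$, the flat $F_h\cong\mathrm{PG}(h,q)$ has $b(b-1)(b-q-1)$ triangles. A random line in the plane spanned by a random triangle is distributed as $\Lambda$. So by Claim \ref{clm:amb} and a union bound over the $\theta_3$ lines of that plane, the expected number of triples in $F_h$ which are triangles of members of $\cP$ is at least $(1-O(q^6\eps))b^3$.

On the other hand, let $T$ be a triangle of $P\in\cP$. Since $\theta_3/q\geq\E|P\cap e|\geq\theta_2+q^2\mu(P)$, we have $\mu(P)\leq q^{-3}$. An edge which contains $T$ and splits no line of $P$ contains all of $P$. So $\mu(T)\leq q^{-3}+2\theta_3\eps/m$ by \eqref{eq:split}, and
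\[\PP(T\subseteq F_h)=\mu(T)^m\leq(1+O(q^5\eps))\,q^{-3m}.\]
The number of triples counted in (iii) is therefore at least $(1-O(q^6\eps))(q^mb)^3$, which by \eqref{eq:W} is at least $(1-O(q^6\eps))(qr)^3$. As $\eps=q^{-h/4}$, this gives (iii) when $h$ is a large enough absolute constant.
\end{proof}

\subsection{Theorem \ref{dual:main}}\label{sec:exact}

In this subsection, lines and planes are always members of the families $\cL$ and $\cP$ from Proposition \ref{prop:global}. By (i) and (ii), a line with two vertices in a plane lies in that plane. A plane containing a line $L$ and a vertex $z\notin L$ is the union of the lines joining $z$ to $L$. So the planes containing $L$ are pairwise disjoint outside $L$, and their number $p(L)$ satisfies $q^2p(L)\leq|W|\leq qr$.

Put $\eta=q^{-5}$ and $\lambda=(q+1)\eta$, and note that $\lambda<\frac{1}{q+1}\leq\frac13$. Call a line $L$ \emph{rich} if $p(L)\geq(1-\eta^2)r/q$. Call a vertex \emph{good} if rich lines join it to at least $(1-\eta)qr$ other vertices.

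\begin{observation}\label{obs:good}
At least $(1-\eta)qr$ vertices are good. Each good vertex lies on at least $(1-\eta)r$ rich lines and on at most $\eta r$ other lines.
\end{observation}

\begin{proof}
Suppose that $\alpha(qr)^2$ ordered pairs of distinct vertices lie on rich lines. An ordered pair on a line $L$ extends to $q^2p(L)$ triangles. So Proposition \ref{prop:global}(iii) gives $1-\eta^4\leq\alpha+(1-\alpha)(1-\eta^2)$, that is, $\alpha\geq 1-\eta^2$. If $\beta qr$ vertices are good, then in the same way $1-\eta^2\leq\beta+(1-\beta)(1-\eta)$, that is, $\beta\geq 1-\eta$. The second statement holds because the lines through a vertex are otherwise disjoint and $|W|\leq qr$.
\end{proof}

A vertex $x$ is \emph{essential} for an edge $e$ if $L\cap e=\{x\}$ for some rich line $L$. The next lemma says that the essential vertices of an edge behave like points of a hyperplane. It holds for every edge, because it uses only that the edge has $r$ vertices and meets every line.

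\begin{lemma}\label{lem:essential}
Let $e$ be an edge and let $L$ be a rich line which is not contained in $e$.
\begin{enumerate}
\item At most one vertex of $L$ is essential for $e$.
\item If all vertices of $L$ are good, then some vertex of $L$ is essential for $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be any rich line not contained in $e$, and let $z\in M\setminus e$. In a plane $P\supseteq M$, each of the $q$ other lines through $z$ meets $e$, so $|(P\cap e)\setminus M|\geq q$. Say that $P$ is \emph{tight for $M$} if equality holds. The sets $(P\cap e)\setminus M$ are disjoint and $|e|=r$. So at most $r-qp(M)\leq\eta r$ planes containing $M$ are not tight, and hence
\begin{equation}\label{eq:tight}
\text{at least $(1-\lambda)r/q$ planes are tight for $M$.}
\end{equation}
In particular, all but at most $\lambda r$ vertices of $e$ lie in $P\setminus M$ for some plane $P$ which is tight for $M$.

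\begin{claim}\label{clm:cone}
If $x$ is essential for $e$, then all but at most $\lambda r$ vertices of $e$ lie on a line which passes through $x$ and is contained in $e$.
\end{claim}

\begin{proofclaim}
Let $M$ be a rich line with $M\cap e=\{x\}$, and let $P$ be tight for $M$. Then $P\cap e$ has $q+1$ vertices and meets every line of $P$. Such a set is a line. Indeed, if the line through two of its vertices had a vertex $z\notin e$, then the $q+1$ lines of $P$ through $z$ would contain at least $q+2$ vertices of $e$. So $P\cap e$ is a line through $x$, and the claim follows from \eqref{eq:tight}.
\end{proofclaim}

(i) Suppose that $x,y\in L$ are distinct and essential. Since $3\lambda<1$, Claim \ref{clm:cone} and \eqref{eq:tight} give a plane $P$ which is tight for $L$, and a vertex $w\in P\setminus L$, such that the lines $wx$ and $wy$ are both contained in $e$. These lines lie in $P$, and together they have $2q-1>q$ vertices outside $L$. This contradicts tightness.

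(ii) Let $P$ be tight for $L$. Choose two of the $q$ vertices of $(P\cap e)\setminus L$, and let the line through them meet $L$ in $x$. The $q$ lines of $P$ through $x$ other than $L$ partition $P\setminus L$, and one of them contains two of these $q$ vertices. So another one contains none of them. That line still meets $e$, and therefore it meets $e$ exactly in $x$.

Different tight planes give different lines. By \eqref{eq:tight}, there are at least $(1-\lambda)r/q>\lambda r$ lines whose intersection with $e$ is a single vertex of $L$. By Observation \ref{obs:good}, at most $(q+1)\eta r=\lambda r$ lines meeting $L$ are not rich. So one of our lines is rich.
\end{proof}

We finish by using two good vertices which no edge contains together.

\begin{proof}[Proof of Theorem \ref{dual:main}]
We saw in Section \ref{sec:lemmas} that $r\geq\theta_k$ and that $q$ is a prime power. It remains to find a vertex $x$ with $\mu(x)\geq 1/q$.

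There are at least $(1-\eta)qr>r$ good vertices, so two of them, say $u$ and $v$, lie in the same part of $H$. At most $2\eta qr$ vertices of $W$ either are not good or are not among the vertices joined to $u$ by a rich line (this count includes $u$ itself). There are at least $(1-\eta)r>2\eta qr$ rich lines through $v$, and they are disjoint apart from $v$. So there is a rich line $L=\{v,x_1,\dots,x_q\}$ such that each $x_i$ is good, is different from $u$, and is joined to $u$ by a rich line $M_i$.

We claim that every edge $e$ satisfies
\begin{equation}\label{eq:cover}
\sum_{i=1}^q\bigl|e\cap(M_i\setminus\{u\})\bigr|\geq q.
\end{equation}

\noindent\textbf{Case 1} ($u$ is not essential for $e$). Each $M_i$ meets $e$, and $M_i\cap e\neq\{u\}$. So every term in \eqref{eq:cover} is at least 1.

\noindent\textbf{Case 2} ($u$ is essential for $e$). Then $u\in e$, so $v\notin e$. By Lemma \ref{lem:essential}(ii), some vertex of $L$ is essential for $e$. It lies in $e$, so it is some $x_i$. Now $M_i$ has two essential vertices, and Lemma \ref{lem:essential}(i) gives $M_i\subseteq e$. So the $i$th term in \eqref{eq:cover} equals $q$.

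Averaging \eqref{eq:cover} over all edges gives $\sum_{i=1}^q\sum_{x\in M_i\setminus\{u\}}\mu(x)\geq q$. This sum has $q^2$ terms, so one of them is at least $1/q$.
\end{proof}

\subsection{Theorem \ref{dual:few}}

We use F\"uredi's idea \cite{F} of passing to a basic optimal solution of a linear program. When $r<2k$, it leaves only one relevant vertex in each part. After that we need a weighted form of the bound $\tau(G)\leq(|V(G)|+|E(G)|)/3$ for graphs. Inequalities of this kind are classical (compare \cite{Lo} and \cite{FF}), and we include a proof for completeness.

\begin{lemma}\label{lem:trans}
Let $A_1,\dots,A_m$ be subsets of a finite set with nonnegative weights of total $w$. If each $A_i$ has weight at least 1, then some set of at most $(m+2w)/3$ elements meets every $A_i$.
\end{lemma}

\begin{proof}
If some element lies in at least three of the sets, take it and use induction on $m$. Otherwise, form a graph on $[m]$ by joining $i$ and $j$ when $A_i\cap A_j\neq\emptyset$, and fix a maximum matching, of size $\nu$. The sets can be met with $m-\nu$ elements, so it suffices to show that $w\geq m-3\nu/2$.

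Start with $z_i=1$ for unmatched $i$ and $z_i=1/2$ for matched $i$. Consider each matching edge $ij$ in turn. If exactly one of its ends has an unmatched neighbor, lower the value of that end to 0. If both do, then by maximality they have the same unique unmatched neighbor, and we set the value of that neighbor to $1/2$. In the end $\sum_iz_i\geq m-3\nu/2$. The unmatched vertices are independent, so $z_i+z_j\leq 1$ for every edge $ij$ of the graph. Thus $\sum_iz_i\one_{A_i}\leq 1$ at every element, and summing against the weights gives $\sum_iz_i\leq w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual:few}]
For a probability distribution $\pi$ on $E(H)$, let $\pi(x)$ be the probability of the set of edges containing $x$. Minimize $p$ over all pairs $(\pi,p)$ with $\pi(x)\leq p$ for every vertex $x$. Take an optimal solution which is a vertex of the feasible polyhedron, and so is rational. We have $p\leq\Delta(H)/n$, and we may assume that $p<1$.

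If $p\leq 1/2$, give the edges multiplicities proportional to $\pi$ and apply Observation \ref{obs:sch} with $q=2$. This gives $r\geq 2^k-1>2k$, a contradiction. So $p>1/2$, and each part has at most one vertex with $\pi(x)=p$. The program has $n+1$ variables, so at least $n+1$ constraints hold with equality. One of them is $\sum_e\pi(e)=1$, and at most $r$ have the form $\pi(x)=p$. Hence the support $S$ of $\pi$ has at most $r<2k$ edges. Also $|S|>k$, since otherwise the edges of $S$ share a vertex and $p=1$.

As $|S|<2k$, the $i$th part has at most one vertex lying in $k$ or more edges of $S$. Call it $x_i$, choosing $x_i$ arbitrarily in that part if there is none. Any $k$ edges of $S$ then have some $x_i$ in common. Let $A_i$ be the set of edges of $S$ which avoid $x_i$. No set of at most $k$ elements of $S$ meets all of $A_1,\dots,A_r$, and each $A_i$ has probability at least $1-p$. Lemma \ref{lem:trans}, with the weights $\pi/(1-p)$, gives
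\[3(k+1)\leq r+\frac{2}{1-p}.\]
Therefore $\Delta(H)/n\geq p\geq 1-\frac{2}{3k+3-r}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For a prime power $q$, let $\ell(k,q)$ be the number of values of $r$ with $\lim_n\mc_r(K_n^k)/n=1/q$. We have shown that for $k\geq C$,
\[q^{k-C}\leq\ell(k,q)\leq\min\{q^k,\ O_k(q^{k-2}\log q)\}.\]
This determines the order of $\ell(k,q)$ when $q$ is fixed, but leaves a gap in the exponent when $k$ is fixed.

\begin{problem}
Is $\ell(k,q)=q^{k-2+o(1)}$ for every fixed $k\geq 3$?
\end{problem}

Because $C$ is large, Theorem \ref{thm:main} says nothing about small uniformities. In particular, it does not decide whether $\mc_8(K_n^3)\geq n/2$. For large $k$, Example \ref{ex:proj} shows that the constant in Corollary \ref{cor:half} is at most 1, and we do not know a coloring which does asymptotically better.

\begin{problem}
Is $\ell(k,2)=(1-o(1))2^k$ as $k\to\infty$?
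\end{problem}

Finally, the proof of Theorem \ref{dual:few} shows that when $r<2k$, an asymptotically optimal coloring needs only one nontrivial component in each color. So the range $3(k+1)/2<r<2k$ reduces to a question about covering designs with $r$ blocks, and it would be interesting to settle it.

\begin{thebibliography}{99}

\bibitem{BD} D. Bal, L. DeBiasio. Large monochromatic components in expansive hypergraphs. arXiv:2302.06669 (2023).

\bibitem{BD2} D. Bal, L. DeBiasio. Large monochromatic components in hypergraphs with large minimum codegree. arXiv:2301.05806 (2023).

\bibitem{BDDE} P. Bennett, L. DeBiasio, A. Dudek, S. English. Large monochromatic components and long monochromatic cycles in random hypergraphs. \emph{European Journal of Combinatorics} \textbf{76} (2019): 123--137.

\bibitem{FF} P. Frankl, Z. F\"uredi. Finite projective spaces and intersecting hypergraphs. \emph{Combinatorica} \textbf{6} (1986): 335--354.

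\bibitem{F} Z. F\"uredi. Maximum degree and fractional matchings in uniform hypergraphs. \emph{Combinatorica} \textbf{1} (1981): 155--162.

\bibitem{FG} Z. F\"uredi, A. Gy\'arf\'as. Covering $t$-element sets by partitions. \emph{European Journal of Combinatorics} \textbf{12} (1991): 483--489.

\bibitem{Gy} A. Gy\'arf\'as. Partition coverings and blocking sets in hypergraphs. \emph{Communications of the Computer and Automation Institute of the Hungarian Academy of Sciences} \textbf{71} (1977): 62 pp.

\bibitem{GH} A. Gy\'arf\'as, P. Haxell. Large monochromatic components in colorings of complete 3-uniform hypergraphs. \emph{Discrete Mathematics} \textbf{309} (2009): 3156--3160.

\bibitem{LL} L. Lichev, S. Luo. Large monochromatic components in colorings of complete hypergraphs. arXiv:2302.04487 (2023).

\bibitem{Lo} L. Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Mathematics} \textbf{13} (1975): 383--390.

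\bibitem{S} J. Sch\"onheim. On coverings. \emph{Pacific Journal of Mathematics} \textbf{14} (1964): 1405--1411.

\bibitem{VY} O. Veblen, J. W. Young. \emph{Projective Geometry}, Volume I. Ginn and Company, Boston (1910).

\end{thebibliography}
\end{document}
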